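\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\ut}{\underline{t}}
\newcommand{\wh}{\widehat}

\title[Clifford algebras and the center of the rank 1 DAHA]
{Clifford algebras and the center of the double affine Hecke algebra of rank 1}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Oblomkov proved that for $q=1$ the center of the double affine Hecke
algebra $H$ of type $C^\vee C_1$ is the ring of functions on an explicit
affine cubic surface. We give a short elementary proof, valid for all
values of the parameters. We show that $H$ is the quotient of a Clifford
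algebra on three generators by one central element, and that the norm of
this element is the equation of the surface. The theorem then follows by
comparing coefficients in the standard basis of the Clifford algebra.
\end{abstract}

\maketitle

\section*{Introduction}

The double affine Hecke algebra (DAHA) $H(\ut;q)$ of type $C^\vee C_1$,
studied by Sahi \cite{Sa} and by Noumi and Stokman \cite{NS}, underlies
the theory of Askey-Wilson polynomials. Oblomkov
\cite[Theorem 2.1]{Ob} found that the center of $H=H(\ut;1)$ has three
generators and a single cubic relation $R_{\ut}=0$. In this paper we
derive his theorem directly from the defining relations of $H$.

The proof in \cite{Ob} checks the cubic relation by a long calculation in
$H$. To show that nothing else is central, it uses the faithful
Lusztig-Demazure representation to describe a localization of the center,
moves this description by the projective action of $PSL(2,\ZZ)$, and
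appeals to the normality of the surface. Etingof, Oblomkov and Rains
\cite{EOR} treat a wider class of algebras by means of filtered PBW
theorems, proved in part by computer. Chalykh and Ryan \cite{CR} treat
higher rank for generic parameters. Quantum versions of the presentation
are due to Koornwinder \cite{Ko} (for $q$ not a root of unity) and
Terwilliger \cite{Te} (for $q^4\ne1$); they rest on calculations in PBW
bases. Our proof needs no representation or PBW basis of $H$, no modular
group and no algebraic geometry. Its longest calculation is the expansion
of a $3\times3$ determinant.

The paper is arranged in the following way. Section 1 contains the
definition of $H$, a one-line identity which produces three central
elements, and the textbook facts on Clifford algebras that we use.

In Section 2 we state and prove the theorem. Completing the square in
three of the Hecke relations gives the generators of a Clifford algebra
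$\Cl$ over $\CC[x,y,z]$. The fourth Hecke relation then says that the
volume element $\omega$ of $\Cl$ equals $-2L$, where $L$ is a polynomial
of degree at most one. Thus
$$
H=\Cl/(2L+\omega),\qquad (2L+\omega)(2L-\omega)=16R_{\ut}.
$$
Since $\Cl$ is a free module over $\CC[x,y,z]$, these two formulas
determine the center. For completeness we also reprove Oblomkov's
description of the cubic surfaces which arise. In Section 3 we deduce the
Satake isomorphism. The Appendix proves the facts on Clifford algebras
and expands the determinant. The results of \cite{Ob} on singularities and
deformations are not discussed here.

Several ingredients are known. The identity (\ref{pair}) and its
consequences are familiar from the work of Ito and Terwilliger \cite{IT}.
After the generators are multiplied by $\sqrt{-1}$, the equation
$R_{\ut}=0$ becomes the trace relation of Fricke and Vogt (see \cite{BS}),
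whose link with Gram determinants is classical; see \cite{Hi} for a recent
account. Clifford algebras appear in Le Bruyn's study \cite{LB} of trace
rings of generic $2\times2$ matrices. Our anti-involution is the one used
by Brumfiel and Hilden \cite{BH} for $SL(2)$-characters, and the way we
use the factorization of $R_{\ut}$ comes from Eisenbud's matrix
factorizations \cite{Ei}. No result of these works is assumed below. What
we add is the above presentation of $H$ and the computation of the center
from it.

\section{Hecke algebras and Clifford algebras}

\begin{defi}
Let $\ut=(k_0,k_1,u_0,u_1)\in(\CC^*)^4$, and write $\bar t=t-t^{-1}$ for
$t\in\CC^*$. The algebra $H=H(\ut;1)$ has invertible generators
$V_0,V_1,V_0^\vee,V_1^\vee$ and defining relations
$$
V_i-V_i^{-1}=\bar k_i,\quad V_i^\vee-(V_i^\vee)^{-1}=\bar u_i\quad(i=0,1),
\qquad V_1^\vee V_1V_0V_0^\vee=1.
$$
\end{defi}

The first relation is the usual $(V_i-k_i)(V_i+k_i^{-1})=0$, and likewise
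for the second. To avoid indices we put
$$
(A,B,C,D)=(V_1,V_0,V_0^\vee,V_1^\vee),\qquad
(a,b,c,d)=(\bar k_1,\bar k_0,\bar u_0,\bar u_1).
$$
Then $ABCD$ and all its cyclic permutations are equal to $1$.

\subsection{Three central elements}
For an invertible element $P$ of a $\CC$-algebra set $\wh P=P+P^{-1}$.
Call $P$ a {\it Hecke element} with parameter $p\in\CC$ if $P-P^{-1}=p$.
In this case
\begin{equation}\label{single}
P^{\pm1}=\tfrac12(\wh P\pm p),\qquad \wh P^{\,2}=p^2+4.
\end{equation}
If $P,Q$ are Hecke elements with parameters $p,r$, then
\begin{equation}\label{pair}
4\,\wh{PQ}=(\wh P+p)(\wh Q+r)+(\wh Q-r)(\wh P-p)
=\wh P\,\wh Q+\wh Q\,\wh P+2pr.
\end{equation}
The right side is symmetric in $P$ and $Q$. It commutes with $\wh P$ and
$\wh Q$, because their squares are scalars. Hence $\wh{PQ}=\wh{QP}$, and
this element commutes with $P$ and $Q$.

\begin{lem}\label{central}
The elements $X_1=\wh{BC}$, $X_2=\wh{AB}$, $X_3=\wh{AC}$ are central in $H$.
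\end{lem}

\begin{proof}
The conjugate $D'=A^{-1}DA$ is a Hecke element, and
$$(BC)(DA)=(AB)(CD)=(CA)(D'B)=1.$$
Therefore $X_1=\wh{BC}=\wh{DA}$, $X_2=\wh{AB}=\wh{CD}$ and
$X_3=\wh{CA}=\wh{D'B}$. So each $X_i$ commutes with $A,B,C$, which
generate $H$.
\end{proof}

\subsection{Clifford algebras on three generators}
Let $S=\CC[x,y,z]$, and let $G$ be a symmetric $3\times3$ matrix over $S$.
The Clifford algebra $\Cl$ of $G$ is the $S$-algebra with generators
$v_1,v_2,v_3$ and relations $v_iv_j+v_jv_i=2G_{ij}$. Its volume element is
$$\omega=\tfrac12(v_1v_2v_3-v_3v_2v_1).$$
The following lemma is standard; a proof is included in the Appendix.

\begin{lem}\label{clif}
\begin{enumerate}
\item The $S$-module $\Cl$ is free with basis
$$1,\quad\omega,\quad v_1,\quad v_2,\quad v_3,\quad
[v_1,v_2],\quad[v_1,v_3],\quad[v_2,v_3].$$
\item The element $\omega$ is central, and $\omega^2=-\det G$.
\end{enumerate}
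\end{lem}

The relations of $\Cl$ show that $v_i^*=-v_i$ defines an $S$-linear
anti-involution. It fixes $1$ and $\omega$ and changes the sign of the
other six basis elements. Hence
\begin{equation}\label{trace}
g+g^*\in S+S\omega\qquad\text{for all } g\in\Cl.
\end{equation}

\section{The center of $H$ and the affine cubic}

\begin{thm}[Oblomkov]\label{main}
For every $\ut\in(\CC^*)^4$ the center $Z(H)$ is generated by
$$
X_1=V_1^\vee V_1+V_0V_0^\vee,\quad X_2=V_1V_0+V_0^\vee V_1^\vee,\quad
X_3=V_1V_0^\vee+(V_0^\vee)^{-1}V_1^{-1}.
$$
The ideal of relations among these elements is generated by
$$
R_{\ut}=X_1X_2X_3-X_1^2-X_2^2-X_3^2+p_1X_1+p_2X_2+p_3X_3+p_0+4,
$$
where, with $(a,b,c,d)=(\bar k_1,\bar k_0,\bar u_0,\bar u_1)$,
\begin{gather*}
p_1=bc+ad,\qquad p_2=ab+cd,\qquad p_3=ac+bd,\\
p_0=a^2+b^2+c^2+d^2-abcd.
\end{gather*}
\end{thm}

These $X_i$ are the central elements of Lemma~\ref{central}. We make $H$
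an $S$-algebra by $(x,y,z)\mapsto(X_1,X_3,X_2)$, so that $R_{\ut}$
corresponds to
$$
R=xyz-x^2-y^2-z^2+(bc+ad)x+(ac+bd)y+(ab+cd)z+p_0+4.
$$
We have to show that the map $S\to H$ has kernel $(R)$ and image $Z(H)$.

\subsection{$H$ as a quotient of a Clifford algebra}
From now on $\Cl$ is the Clifford algebra of
$$
G=\begin{pmatrix}
a^2+4&2z-ab&2y-ac\\
2z-ab&b^2+4&2x-bc\\
2y-ac&2x-bc&c^2+4
\end{pmatrix}.
$$
Introduce the central elements
$$
L=ax+by+cz-abc+2d,\qquad \theta=2L+\omega,\qquad \theta'=2L-\omega.
$$
By Lemma~\ref{clif}(2) and the expansion of $\det G$ (written out in
subsection~\ref{det}),
\begin{equation}\label{norm}
\theta'\theta=4L^2+\det G=16R.
\end{equation}

\begin{prop}\label{pres}
The assignment $(v_1,v_2,v_3)\mapsto(\wh A,\wh B,\wh C)$ defines an
isomorphism of $S$-algebras $\Cl/\theta\,\Cl\to H$.
\end{prop}

\begin{proof}
By (\ref{single}) and (\ref{pair}) the elements $\wh A,\wh B,\wh C$
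satisfy the Clifford relations, so we get a homomorphism of $S$-algebras
$\varphi:\Cl\to H$. In $\Cl$ the elements
$$A_0=\tfrac12(v_1+a),\qquad B_0=\tfrac12(v_2+b),\qquad C_0=\tfrac12(v_3+c)$$
have inverses $\frac12(v_1-a)$, $\frac12(v_2-b)$, $\frac12(v_3-c)$. Thus
they are Hecke elements with parameters $a,b,c$, and $\varphi$ sends them
to $A,B,C$. For $W=A_0B_0C_0$ we have
\begin{align*}
8(W-W^{-1})&=(v_1+a)(v_2+b)(v_3+c)-(v_3-c)(v_2-b)(v_1-a)\\
&=2\omega+2(aG_{23}+bG_{13}+cG_{12})+2abc\\
&=2\theta-8d.
\end{align*}
So the relation $\theta=0$ says exactly that $W^{-1}$ is a Hecke element
with parameter $d$. As $\varphi(W^{-1})=D$, we get $\varphi(\theta)=0$.
For the same reason $(A,B,C,D)\mapsto(A_0,B_0,C_0,W^{-1})$ defines a
homomorphism of $\CC$-algebras $\psi:H\to\Cl/\theta\,\Cl$. The composite
$\varphi\psi$ fixes $A,B,C,D$. The composite $\psi\varphi$ fixes the
$v_i$, and hence their anticommutators, and hence $x,y,z$. So the two maps
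are mutually inverse.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
We identify $H$ with $\Cl/\theta\,\Cl$ and denote by $Z_0\subset Z(H)$ the
image of $S$.

\smallskip
{\it Step 1. The kernel of $S\to H$ is $(R)$.}
By (\ref{norm}), $R$ lies in the kernel. Conversely, suppose that $f\in S$
and $f=\theta g$ with $g\in\Cl$. Multiplying by $\theta'$ we get
$f\cdot(2L-\omega)=16Rg$. Comparing the coefficients of $\omega$ in the
basis of Lemma~\ref{clif}, we see that $R$ divides $f$.

\smallskip
{\it Step 2. If $m\in H$ and $m[v_1,v_2]=0$, then $m=0$.}
In $\Cl$ the element
$$
\delta=[v_1,v_2]^2=(v_1v_2+v_2v_1)^2-4v_1^2v_2^2=4(G_{12}^2-G_{11}G_{22})
$$
is a nonzero polynomial in $z$ alone. It is coprime to $R$, since $R$ has
leading coefficient $-1$ as a polynomial in $x$. Let $g\in\Cl$ be a lift
of $m$. As $\delta m=0$, we have $\delta g=\theta g_1$ for some
$g_1\in\Cl$. Multiplying by $\theta'$ we get $\delta\theta'g=16Rg_1$.
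Therefore $\delta$ divides every coordinate of $g_1$, that is,
$g_1=\delta g_2$. Cancelling $\delta$ in the free module $\Cl$ gives
$g=\theta g_2$, so $m=0$.

\smallskip
{\it Step 3. $Z(H)=Z_0$.}
Since $\theta^*=\theta$, the anti-involution $*$ descends to $H$. Since
$\omega=-2L$ in $H$, formula (\ref{trace}) gives
\begin{equation}\label{traceH}
h+h^*\in Z_0\qquad\text{for all } h\in H.
\end{equation}
In particular, every element fixed by $*$ lies in $Z_0$. Now let $h$ be
central. Then $m=h-h^*$ is central and $m^*=-m$. Hence
$(mv_1)^*=v_1m=mv_1$, so $mv_1$ lies in $Z_0$ and is central too. Thus
$$m[v_1,v_2]=[mv_1,v_2]=0.$$
By Step 2, $m=0$. So $h=h^*$, and $h\in Z_0$. \qed

\subsection{Which cubic surfaces occur}
Let $\mathcal C_{\ut}=\operatorname{Spec}Z(H)=\{R=0\}\subset\CC^3$, and
let $\bar{\mathcal C}_{\ut}$ be its closure in $\mathbb P^3$. A
{\it triangle} is a union of three coplanar lines with no common point.
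The next proposition is the geometric complement to the theorem given in
\cite[Section 2.1]{Ob}. Its main point is the surjectivity of
$\ut\mapsto(p_0,p_1,p_2,p_3)$. This is derived in \cite{Ob} from the
invariant theory of the Weyl group of type $D_4$, and in \cite{GT} from a
properness estimate. We use the cubic resolvent of a quartic; the rest of
the argument is essentially that of \cite{Ob,GT}.

\begin{prop}
\begin{enumerate}
\item The surface $\bar{\mathcal C}_{\ut}$ meets the plane at infinity in
a triangle of smooth points. It is irreducible and normal, with finitely
many singular points.
\item Every affine cubic surface whose closure meets the plane at infinity
in a triangle of smooth points is affinely equivalent to some
$\mathcal C_{\ut}$.
\item For generic $\ut$ the surface $\mathcal C_{\ut}$ is smooth.
\end{enumerate}
\end{prop}

\begin{proof}
{\it (1)} The curve at infinity is $xyz=0$. Along it the partial
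derivatives of the homogenization of $R$ are $yz$, $xz$, $xy$ and
$-(x^2+y^2+z^2)$, which have no common zero. So the singular locus misses
a plane, and is finite. Two components would meet in a curve of singular
points, so the surface is irreducible. It is normal by Serre's criterion.

{\it (2)} Choose coordinates in which the cubic part of the equation is
$xyz$, and remove the terms $xy,xz,yz$ by a translation. Smoothness at the
vertices of the triangle means that $x^2,y^2,z^2$ have nonzero
coefficients. Rescaling the variables and the equation, we make these
coefficients $-1$. Since $t\mapsto\bar t$ maps $\CC^*$ onto $\CC$, it
remains to show that the map $p:(a,b,c,d)\mapsto(p_0,p_1,p_2,p_3)$ is onto
$\CC^4$.

Let $\mu=abcd$, and let $\sigma_j$ be the elementary symmetric functions
of $a^2,b^2,c^2,d^2$. Then
$$
\sigma_1=p_0+\mu,\quad \sigma_2=p_1^2+p_2^2+p_3^2-6\mu,\quad
\sigma_3=p_1p_2p_3-\mu\sigma_1,\quad \sigma_4=\mu^2.
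$$
The three expressions $r_i=p_i^2-2\mu$, $i=1,2,3$, are $b^2c^2+a^2d^2$ and
its two analogues, so they satisfy the resolvent identity
$$r_1r_2+r_1r_3+r_2r_3=\sigma_1\sigma_3-4\sigma_4.$$
As polynomials in $\mu$ over $\CC[p_0,\dots,p_3]$, the left side is
quadratic and the right side has leading term $-\mu^3$. So $\mu$ is
integral over this ring. Hence so are the $\sigma_j$, and hence so are
$a,b,c,d$. Thus $p$ is finite. Its image is closed of dimension $4$, and
is therefore all of $\CC^4$.

{\it (3)} For fixed $p_1,p_2,p_3$ the polynomial $R-p_0$ has finitely many
critical values. Since $p$ is onto, some $\bar{\mathcal C}_{\ut}$ is
smooth, and this is a Zariski open condition on $\ut$.
\end{proof}

\section{The spherical subalgebra}

Suppose that $k_1^2\ne-1$, so that the idempotent
$e=(1+k_1V_1)/(1+k_1^2)$ is defined. The anti-involution also gives the
Satake isomorphism of \cite[Section 3]{Ob}.

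\begin{cor}
Multiplication by $e$ is an isomorphism of algebras $Z(H)\to eHe$.
\end{cor}

\begin{proof}
From $V_1^*=\bar k_1-V_1$ we get $e^*=1-e$. Hence
$ehe=(eh+(eh)^*)e$ for all $h\in H$, and the map is surjective by
(\ref{traceH}). If $\zeta\in Z(H)=Z_0$ and $\zeta e=0$, then applying $*$
gives $\zeta(1-e)=0$, so $\zeta=0$.
\end{proof}

\section{Appendix}

\subsection{Proof of Lemma~\ref{clif}}
Both arguments are classical; see \cite{Ch}.

{\it (1)} By the relations, the eight monomials $v_{i_1}\cdots v_{i_k}$
with $i_1<\dots<i_k$ span $\Cl$. Consider the exterior algebra over $S$ on
$\varepsilon_1,\varepsilon_2,\varepsilon_3$, and let $\partial_i$ be its
odd $S$-linear derivation with $\partial_i\varepsilon_j=G_{ij}$. The
operators $\xi\mapsto\varepsilon_i\wedge\xi+\partial_i\xi$ satisfy the
Clifford relations. In this module $v_{i_1}\cdots v_{i_k}$ sends $1$ to
$\varepsilon_{i_1}\wedge\dots\wedge\varepsilon_{i_k}$ plus terms of lower
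degree. So the eight monomials form a basis. It remains to note that
$[v_i,v_j]=2v_iv_j-2G_{ij}$ and that $\omega-v_1v_2v_3$ is an $S$-linear
combination of the $v_i$.

{\it (2)} By (1) we may extend scalars to the fraction field $K$ of $S$.
Every element of $E=Kv_1+Kv_2+Kv_3$ has its square in $K$. Hence the
trilinear map
$(\xi_1,\xi_2,\xi_3)\mapsto\frac12(\xi_1\xi_2\xi_3-\xi_3\xi_2\xi_1)$ on $E$
is alternating. Pass to an orthogonal basis $f_1,f_2,f_3$ of $E$ by a
matrix of determinant $1$. The $f_i$ anticommute, $\omega=f_1f_2f_3$, and
$\det G=f_1^2f_2^2f_3^2$. So $\omega$ commutes with each $f_i$, and
$\omega^2=-\det G$. \qed

\subsection{Proof of formula (\ref{norm})}\label{det}
Put $\ell=ax+by+cz-abc$, so that $L=\ell+2d$. Let $\sum$ and $\prod$ run
over the simultaneous cyclic permutations of $(a,b,c)$ and $(x,y,z)$. Then
\begin{align*}
\det G&=\prod(a^2+4)+2\prod(2x-bc)-\sum(a^2+4)(2x-bc)^2\\
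&=16\Bigl(xyz-\sum x^2+\sum bcx+\sum a^2+4\Bigr)-4\ell^2.
\end{align*}
Adding $4L^2=4\ell^2+16(d\ell+d^2)$ we obtain $16R$. \qed

\end{document}
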